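\documentclass[letterpaper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\MMS}{\textsf{MMS}}
\newcommand{\sce}{\textsf{sc}}
\DeclareMathOperator{\tow}{tow}

\title{Tight Bounds for Online \MMS\ Assignment\\ of Any Number of Indivisible Chores}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the online assignment of indivisible chores to $n$ agents under the maximin share (\MMS) benchmark. Earlier work shows that deterministic algorithms cannot beat the trivial competitive ratio $n$, using a number of chores that is a tower of exponentials. We determine the optimal ratio for every number $m$ of chores. It is $\Theta(\min\{n,\max\{1,\log^*m-\log^*n\}\})$, and its supremum over $n$ is $(1+o(1))\log^*m$. The same holds with $m$ replaced by the number $k$ of distinct costs or by the cost ratio $D$, for which the best known guarantees were $O(k)$ and $O(\log D)$. We also give a randomized algorithm with a constant competitive ratio against an oblivious adversary.
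\end{abstract}

\section{Introduction}

The mathematical study of fair division goes back to Steinhaus~\cite{steinhaus}, who asked how people with different tastes can share a cake so that each gets a proportional piece. When the resource consists of indivisible items, proportional pieces need not exist. The maximin share of Budish~\cite{budish} has become a standard replacement.

Our subject is chores, that is, items that cost something to whoever receives them. There are $n$ agents with additive costs and $m$ chores. The \MMS\ value of an agent is the cost of the worst bundle when she splits the chores into $n$ bundles as evenly as she can. If all chores are known in advance, every agent can be kept within $13/11$ times this value~\cite{hs}.

In the online problem, each chore must be assigned for good before the next one is revealed. Every assignment keeps every agent within $n$ times her \MMS\ value, so the question is when one can do better than $n$.

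Zhou, Bai, and Wu~\cite{zhou} proved a lower bound of $2$ for deterministic algorithms. Seddighin and Seddighin~\cite{ss}, and independently Song, Tao, Wang, and Zhang~\cite{song}, raised it to $n$. Neoh and Teh~\cite{nt} extended this bound to other fairness notions and to randomized algorithms facing an adaptive adversary. On the positive side, Song et al.\ achieve the ratio $\min\{n,O(k),O(\log D)\}$. Here $k$ is the largest number of distinct costs of an agent, and $D$ is the largest ratio between two positive costs of an agent. Constant ratios are known when total costs or \MMS\ values are announced~\cite{zhou,cz}, or when chores may be reassigned~\cite{ht}.

The value $n$ in the theorem of~\cite{ss} cannot be raised. Its proof, however, uses a number of chores that is a tower of exponentials of height about $n$, and it leaves open what happens on shorter inputs. We strengthen the theorem to a tight bound for every input length. The optimal deterministic ratio for $n$ agents and at most $m$ chores is
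\[
\Theta\bigl(\min\{n,\ \max\{1,\ \log^*m-\log^*n\}\}\bigr),
\]
and its supremum over $n$ is $(1+o(1))\log^*m$ (Corollary~\ref{cor:main}). Both statements also hold with $k$ or $D$ in place of $m$, which improves the guarantees of~\cite{song} to the optimal $O(\log^*k)$ and $O(\log^*D)$. Our algorithm knows only $n$. Its ratio is constant for, say, $2^{2^n}$ chores, and even a tower of height $0.99n$ cannot force a ratio above $(1/2+o(1))n$. The lower bound is a short extension of the construction in~\cite{ss,song}, and the main contribution is the matching algorithm. Finally, we show that against an oblivious adversary, randomization gives a constant ratio with no restriction on the input. Our additive constants are large, and we have not optimized them.

\section{Preliminaries}

The agents are $a_1,\dots,a_n$ with $n\ge2$, and the chores $M=\{b_1,\dots,b_m\}$ are listed in order of arrival. Agent $a_i$ has a nonnegative additive cost function $V_i$, and
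\[
\MMS_i=\min_{\langle A_1,\dots,A_n\rangle}\ \max_j V_i(A_j),
\]
where the minimum is over partitions of $M$. We use the standard bounds
\begin{equation}\label{eq:mms}
\max\Bigl\{\frac{V_i(M)}n,\ \max_{b}V_i(b)\Bigr\}\le\MMS_i\le\frac{V_i(M)}n+\max_{b}V_i(b).
\end{equation}
The upper bound follows by repeatedly adding a chore to a cheapest bundle. An assignment is \emph{$\alpha$-\MMS} if each $a_i$ pays at most $\alpha\,\MMS_i$. By \eqref{eq:mms}, every assignment is $n$-\MMS. An online algorithm knows $n$, sees all $n$ costs of a chore when it arrives, and assigns it immediately and irrevocably. It is \emph{$\alpha$-competitive} on a class of instances if its assignment is $\alpha$-\MMS\ on each of them.

Let $\tow_0(x)=x$ and $\tow_{h+1}(x)=2^{\tow_h(x)}$, and let $\log^*x$ be the least $h\ge0$ with $x\le\tow_h(1)$. Our bounds are stated in terms of
\[
H_n(K)=\min\{h\ge0: K\le\tow_h(n)\}
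\qquad\text{and}\qquad
R_n(x)=\frac{n}{\lceil n/x\rceil}\quad(x>0).
\]
The integer $H_n(K)$ equals $\max\{0,\log^*K-\log^*n\}$ or exceeds it by one. The function $R_n$ is nondecreasing, and $\frac12\min\{n,x\}\le R_n(x)\le\min\{n,x\}$. We write $x_+=\max\{x,0\}$.

\section{Lower Bound for Deterministic Algorithms}

The adversaries of~\cite{ss,song} spend one level of recursion, and hence one exponential, on each agent. We apply their recursion to teams of agents with identical costs and keep track of the size of the instance.

\begin{theorem}\label{thm:lower}
Let $r\ge1$ and $Q\ge3$ be integers. For every deterministic algorithm there is an instance with $m,k,D\le\tow_{r+1}(2Q)$ on which some agent pays at least
\[
\frac{R_n(r)}{1+(n+2)/Q}
\]
times her (positive) \MMS\ value.
\end{theorem}

Taking $r=n$ and letting $Q$ grow recovers the lower bound of $n$.

\begin{proof}
Split the agents into $r$ teams, possibly empty, of size at most $\lceil n/r\rceil$. Members of a team have the same costs. Let $\ell_0=1$ and $\ell_j=2^{Q\ell_{j-1}}$. For $0\le j\le r$ we define a scenario $\sce(j)$, which can start after any history and specifies the costs for teams $1,\dots,j$. It lasts at most $\ell_j$ chores. It ends either in an \emph{escape}, as soon as a chore goes to a team numbered above $j$, or in a \emph{win}, which ends the whole instance. Scenario $\sce(0)$ consists of one chore and is always an escape.

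To define $\sce(j)$, let $U$ be $1$ plus the cost of all earlier chores for team $j$. Run $\sce(j-1)$ repeatedly, and let the $t$-th chore of each run cost $U(Q+1)^{t-\ell_{j-1}}\le U$ for team $j$. If a run ends in a win, or its last chore goes to a team above $j$, then $\sce(j)$ ends with the same outcome. Otherwise the last chore goes to team $j$, and it costs that team at least $Q$ times as much as the rest of the run. Declare a win once the total cost $X$ that team $j$ has received in this execution of $\sce(j)$ is at least $QU$. There are at most $Q(Q+1)^{\ell_{j-1}-1}$ runs, so the number of chores is at most $(2Q+2)^{\ell_{j-1}}\le\ell_j$.

Scenario $\sce(r)$ cannot end in an escape, so a win is declared at some level $j$. For team $j$, the chores then cost at most $U+X+X/Q\le(1+2/Q)X$ in total, and each costs at most $U\le X/Q$. By \eqref{eq:mms}, the \MMS\ value of its members is at most $\frac Xn(1+\frac{n+2}Q)$. One of them pays at least $X/\lceil n/r\rceil$, which gives the ratio.

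It remains to bound the parameters. Clearly $k\le m\le\ell_r$. Every cost is at least $(Q+1)^{-\ell_r}$. It is also at most $1$ plus the sum of the team's earlier costs, and hence at most $2^{\ell_r}$. So $D\le(2Q+2)^{\ell_r}\le\ell_{r+1}$. Finally, $2Q\ell_j\le2^{2Q\ell_{j-1}}$, which gives $2Q\ell_j\le\tow_j(2Q)$ by induction.
\end{proof}

\section{Matching Upper Bound for Deterministic Algorithms}\label{sec:upper}

Theorem~\ref{thm:lower} is far below the guarantees $O(k)$ and $O(\log D)$ of~\cite{song}. We close the gap by showing that the lower bound is the right one.

\begin{theorem}\label{thm:upper}
For every $\epsilon>0$ there are a constant $C$ and a deterministic online algorithm whose assignment on every instance is $\alpha$-\MMS, where
\[
\alpha=(1+\epsilon)\,R_n\bigl((1+\epsilon)H+C\bigr)+C
\qquad\text{and}\qquad H=H_n(\min\{m,k,D\}).
\]
\end{theorem}

Let $\rho(n,K)$ be the infimum of the competitive ratios of deterministic algorithms on instances with $n$ agents and $m\le K$, where $K\ge1$. The two theorems together give our main result.

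\begin{corollary}\label{cor:main}
Let $H=H_n(K)$. For every $\epsilon>0$, with $C$ as in Theorem~\ref{thm:upper},
\[
R_n(H-4)-1\ \le\ \rho(n,K)\ \le\ (1+\epsilon)\,R_n\bigl((1+\epsilon)H+C\bigr)+C,
\]
where the left inequality is asserted for $H\ge5$. Consequently:
\begin{enumerate}
\item[(i)] $\rho(n,K)=\Theta(\min\{n,1+H\})$, uniformly in $n$ and $K$.
\item[(ii)] $\sup_n\rho(n,K)=(1+o(1))\log^*K$ as $K\to\infty$.
\item[(iii)] If $H\le\theta n$ for a fixed $\theta<1$, then $\rho(n,K)\le(1/2+o(1))n$ as $n\to\infty$.
\end{enumerate}
All of this also holds if the restriction $m\le K$ is replaced by $k\le K$ or by $D\le K$.
\end{corollary}

\begin{proof}
The right inequality is Theorem~\ref{thm:upper}. For the left, apply Theorem~\ref{thm:lower} with $r=H-4$ and $Q=2n^2$. The ratio is at least $R_n(r)-n(n+2)/Q\ge R_n(r)-1$. Since $2Q\le\tow_2(n)$, we have $m,k,D\le\tow_{H-1}(n)<K$.

Part (i) follows from the two inequalities and $1\le\rho\le n$. The upper bound in (ii) follows from $H\le\log^*K$ and $R_n(x)\le x$. For the lower bound, let $L=\log^*K$ and $n=L-\log^*L-4$. Then $H\ge n+4$, so $\rho\ge n-1$. Part (iii) holds because $R_n(x)\le n/2$ for $x<n$ and $\epsilon$ is arbitrary.
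\end{proof}

The rest of this section proves Theorem~\ref{thm:upper}. Fix an integer $s\ge2$ and put
\[
J=\lceil(\log_2n)^2\rceil,\qquad \eta=2^{-J},\qquad Z=\ln(1/\eta),
\]
\[
\sigma_j=\frac{n}{2sj(j+1)},\qquad B_j=\frac{8n}{\sigma_j}=16sj(j+1),\qquad P=\sum_{j=1}^J(2B_j+1).
\]
Since $P=O(sJ^3)$, there is $n_0(s)$ such that every $n\ge n_0(s)$ satisfies
\begin{equation}\label{eq:large}
n\ge4s,\qquad 1+P^2/2\le\sigma_J/8,\qquad Z\ge1+4s\ln(5sn),\qquad 21\eta\le1/n.
\end{equation}
We assume $n\ge n_0(s)$, since otherwise every assignment has a constant ratio.

A chore that is free for some agent is given to her and ignored from then on. So suppose all costs are positive. The \emph{unit} $p_i$ of $a_i$ is her largest cost so far, including the current chore, rounded up to an integer power of two. An \emph{epoch} of $a_i$ is a maximal period in which $p_i$ is constant. By \eqref{eq:mms},
\begin{equation}\label{eq:units}
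p_i\le2\,\MMS_i\qquad\text{and}\qquad\sum_{\text{epochs of }a_i}p_i\le4\,\MMS_i .
\end{equation}
The \emph{relative cost} of the current chore $b$ for $a_i$ is $c_i=V_i(b)/p_i\in(0,1]$. The chore is \emph{heavy} if $c_i>\eta$ for at least $n/s$ agents, and \emph{light} otherwise. The two kinds are handled by separate procedures.

\paragraph{Heavy chores.}
We need the greedy rule for the carpool problem of Fagin and Williams~\cite{fw}. Bounds of the following kind are known~\cite{ajtai,copper}, and we include a proof for completeness.

\begin{lemma}\label{lem:carpool}
Suppose that in each step a probability vector $q$ on $P$ labels arrives. One can choose online a label in the support of each $q$ so that, for every set $A$ of labels and every interval of steps, the number of choices in $A$ exceeds the sum of the values $q(A)$ by at most $P^2/2$.
\end{lemma}

\begin{proof}
Let $d_v$ be the number of times label $v$ has been chosen minus the total weight it has received. Choose a label $v$ in the support with the least $d_v$. We claim that $d(A)\le f(|A|)$ always holds, where $d(A)=\sum_{u\in A}d_u$ and $f(x)=x(P-x)$. The sum $d(A)$ can grow only if $v\in A$ and some label $w$ of the support lies outside $A$. In that case, before the step,
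\[
2d(A)\le d(A\setminus\{v\})+d(A\cup\{w\})\le f(|A|-1)+f(|A|+1)=2f(|A|)-2 .
\]
The step adds at most $1$, which proves the claim. As $\sum_ud_u=0$, the claim for $A$ and its complement gives $|d(A)|\le P^2/4$ at all times.
\end{proof}

As in~\cite{song}, we keep a counter for each agent and each power of two. We compare counters only within a cost class, and use Lemma~\ref{lem:carpool} to choose between classes. The counters $x_{ij}$, for $1\le j\le J$, start at $0$. The labels are the integer pairs $(j,\ell)$ with $1\le j\le J$ and $0\le\ell\le2B_j$. Let $\gamma=4s/n\le1$.

When a heavy chore arrives, let $N_j=\{i:2^{-j}<c_i\le2^{1-j}\}$, and call class $j$ \emph{active} if $|N_j|\ge\sigma_j$. Since $\sum_j\sigma_j<n/(2s)$, the active classes contain $n'\ge n/(2s)$ agents in total. Proceed as follows.
\begin{enumerate}
\item Each active class $j$ nominates an agent $i\in N_j$ with the least $x_{ij}$. It puts weight $|N_j|/n'\le\gamma|N_j|/2$ on the label $(j,\lfloor x_{ij}\rfloor)$.
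\item Lemma~\ref{lem:carpool} chooses a label, say of class $j^*$. The nominee $i^*$ of that class receives the chore.
\item For every active $j$ and $i\in N_j$, replace $x_{ij}$ by $(x_{ij}-\gamma)_+$. Then add $1$ to $x_{i^*j^*}$.
\end{enumerate}

\begin{lemma}\label{lem:heavy}
This procedure is well defined, and each $a_i$ pays at most $2064s\,\MMS_i$ for heavy chores.
\end{lemma}

\begin{proof}
We show that the following invariant holds for every class $j$, where $\sigma=\sigma_j$ and $B=B_j$:
\begin{equation}\label{eq:inv}
E_r:=\sum_{i=1}^n(x_{ij}-2r)_+\ \le\ G_r:=\frac\sigma8\bigl((B-r)^2+1\bigr)\qquad(r=0,\dots,B).
\end{equation}
Whenever \eqref{eq:inv} holds, it extends to $r=-1$, because $E_{-1}=E_0+2n$ and $G_{-1}-G_0\ge\sigma B/4=2n$. It also extends to $r=B+1$, because $E_{B+1}\le E_B$. Moreover, $E_B\le\sigma/8$ shows that fewer than $\sigma$ counters of the class are at least $2B+1$. Hence a nominee has a counter below $2B+1$, her label exists, and all counters stay below $2B+2$.

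Suppose the invariant holds for all classes before each of the first $t$ heavy chores. Fix $j$ and $0\le r\le B$. Call a step \emph{crowded} if, just before it, at least $\sigma/2$ counters of class $j$ lie in $[2r-1,2r+1)$. At such a moment,
\[
E_{r-1}+E_{r+1}-2E_r=\sum_i(2-|x_{ij}-2r|)_+\ge\sigma/2 .
\]
Since $G_{r-1}+G_{r+1}=2G_r+\sigma/4$, this gives $E_r\le G_r-\sigma/8$. Thus $E_r\le G_r-\sigma/8+1$ just after a crowded step. The same bound holds initially.

Let $A$ be the set of labels $(j,\ell)$ with $\ell\ge2r-1$. We claim that a step that is not crowded changes $E_r$ by at most
\[
\mathbf 1[\text{the chosen label is in }A]-q(A).
\]
If $q(A)=0$, then class $j$ is inactive or its nominee has a counter below $2r-1$, so $E_r$ does not grow. If $q(A)>0$, then $x_{ij}\ge2r-1$ for all $i\in N_j$, and at least half of these counters are at least $2r+1$. The decrements therefore lower $E_r$ by at least $\gamma|N_j|/2\ge q(A)$. The increment adds at most $1$, and only when the chosen label is in $A$. This proves the claim.

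Sum the claim over the steps after the last crowded one, or over all $t$ steps if none was crowded. By Lemma~\ref{lem:carpool} and \eqref{eq:large}, after step $t$ we have $E_r\le G_r-\sigma/8+1+P^2/2\le G_r$. This establishes \eqref{eq:inv}.

Now fix an epoch of $a_i$, and let $m_j$ count its heavy chores with $i\in N_j$. Her counter stays in $[0,2B_j+2]$, so she receives at most $2B_j+2+\gamma m_j$ of them. Let $Y$ be the total relative cost for her of the heavy chores in the epoch. Using $\sum_{j\ge1}2^{1-j}j(j+1)=16$, the relative cost she receives is at most
\[
\sum_j2^{1-j}(2B_j+2+\gamma m_j)\le512s+4+2\gamma Y\le514s+8sY/n .
\]
Multiply by $p_i$, sum over the epochs, and apply \eqref{eq:mms} and \eqref{eq:units}.
\end{proof}

\paragraph{Light chores.}
Each light chore goes to the lowest bidder, with exponential prices in the spirit of online load balancing~\cite{aspnes}. The additional idea is to cap an agent's price in terms of how long it has been high. We will see that the prices of most agents can then be high simultaneously only if these lengths of time form a tower.

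The procedure has an integer parameter $h\ge0$. A \emph{run} of it processes a sequence $L$ of light chores during which each unit takes at most $K=\tow_h(n)$ values. Put
\[
\kappa=\frac{s+1}{s-1},\qquad g=\Bigl\lceil\frac n{\kappa(h+3)}\Bigr\rceil,\qquad
\delta=\frac{1+1/s}{g},\qquad\lambda=\frac1{4s}.
\]
If $g=1$, assign the chores arbitrarily. Otherwise $2\le g\le n/2$, so $\delta<1$ and $n\delta\ge2$. Each agent then has a \emph{level} $z_i$ and an \emph{age} $\tau_i$, initially $1$ and $0$. Each chore is processed as follows.
\begin{enumerate}
\item For every $i$ whose unit has changed since the previous chore of the run, \emph{reset} $(z_i,\tau_i)$ to $(1,0)$.
\item Agent $a_i$ bids $\lambda c_i(e^{z_i}-1)$, and a lowest bidder receives the chore. Call her bid $\beta$ the \emph{duration} of the chore.
\item Subtract $\delta\beta$ from every level and add $\beta$ to every age. Then add $\beta$ to the recipient's level.
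\item For every $i$, \emph{clip} $z_i$ to $\min\{z_i,\,Z+2\ln(1+\tau_i)\}$. If $z_i\le1$, set $\tau_i=0$.
\end{enumerate}
The moments at which $\tau_i$ is set to $0$ cut the run into \emph{streaks} of $a_i$. A chore whose step~4 does this is the last one of its streak. Each streak starts at a level of at most $1$, and $\tau_i$ is the total duration of the current streak so far. At every bidding, $z_i\le Z+2\ln(1+\tau_i)$.

\begin{lemma}\label{lem:tower}
Let $g\ge2$. At every bidding, all levels are positive and $0<\beta\le\lambda$.
\end{lemma}

\begin{proof}
First consider a bidding at which the statement holds, and let $v=e^{z_i}-1$ for any agent $a_i$. Since $\beta\le\lambda\min\{1,v\}$, every $z$ with $|z-z_i|\le\beta$ satisfies
\begin{equation}\label{eq:local}
|(e^z-1)-v|\le(1+v)(e^\beta-1)\le2\beta(1+v)\le v/s .
\end{equation}
In particular, the levels remain positive.

Now suppose the statement holds for all chores before the current one. Then the current levels and bids are positive. The sum of the levels starts at $n$ and grows by at most $1$ in each of at most $n(K-1)$ resets. Steps 3 and 4 lower it by at least $(n\delta-1)\beta\ge\beta$ for each earlier chore. So the total duration so far, and hence every age, is at most $nK$.

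Assume for a contradiction that $\beta>\lambda$ for the current chore. Then every agent with $c_i\le\eta$ has $z_i>Z$. The chore is light, so the number of these agents exceeds
\[
(1-1/s)n\ge n/\kappa>(h+3)(g-1).
\]
List them in order of nondecreasing age. For $1\le r\le h+3$, let $W_r$ be the age of the agent in position $1+r(g-1)$. The past chores in her current streak form a suffix $I_r$ of the past chores of the run, with total duration $W_r$. Durations are positive, so an older agent's suffix contains a younger agent's suffix.

Each of the first $g$ agents has risen from a level of at most $1$ to a level above $Z$ within $I_1$. So each has received chores of total duration at least $Z-1$ in $I_1$, and
\begin{equation}\label{eq:base}
W_1\ge g(Z-1).
\end{equation}

For $r\le h+2$, consider the $g$ agents in positions $1+r(g-1),\dots,1+(r+1)(g-1)$. The current streak of each contains $I_r$ and has duration at most $W_{r+1}$. Her level was therefore at most $Z+2\ln(1+W_{r+1})$ at the first bidding of $I_r$. She has not been reset since, clipping only lowers her level, and her level now exceeds $Z$. Hence she has received chores of total duration at least $\delta W_r-2\ln(1+W_{r+1})$ in $I_r$. These $g$ amounts sum to at most $W_r$, and $g\delta=1+1/s$, so
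\begin{equation}\label{eq:step}
\ln(1+W_{r+1})\ge\frac{W_r}{2sg}.
\end{equation}

Let $u_r=W_r/(4sg)$. By \eqref{eq:base} and \eqref{eq:large}, $e^{u_1}\ge5sn$. Whenever $e^{u_r}\ge5sn$, inequality \eqref{eq:step} gives
\[
u_{r+1}\ge\frac{e^{2u_r}-1}{4sn}\ge e^{u_r}.
\]
Thus $u_2\ge n$, and by induction $u_{h+3}\ge\tow_{h+1}(n)=2^K$. Since $K\ge n\ge8$, we have $2^K>nK$. This contradicts $u_{h+3}\le W_{h+3}\le nK$.
\end{proof}

\begin{lemma}\label{lem:light}
In a run with parameter $h$ on the chores $L$, each $a_i$ pays at most
\[
\bigl(\kappa^2R_n(\kappa(h+3))+1\bigr)\frac{V_i(L)}n+12s\,\MMS_i .
\]
\end{lemma}

\begin{proof}
We have $R_n(\kappa(h+3))=n/g$, so the bound is trivial for $g=1$. Let $g\ge2$, and consider the part of the run that lies in one epoch of $a_i$. Let $Y$ be its total relative cost for her, and let $X$ be the relative cost she receives in it. We follow the potential $\psi(z_i)$, where
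\[
\psi(z)=-\ln(1-e^{-z})>0,\qquad\psi'(z)=-\frac1{e^z-1}.
\]
It starts at $\psi(1)<1/2$. Her bid is at least $\beta$, with equality when she receives the chore. So by \eqref{eq:local}, the subtraction in step~3 raises the potential by at most $\delta\lambda c_i/(1-1/s)$. If she receives the chore, the addition lowers it by at least $\lambda c_i/(1+1/s)$.

Next we bound the effect of clipping. Suppose a chore takes her age from $\tau$ to $\tau+\beta$. Clipping lowers her level by at most $\beta$, so it raises the potential by at most
\[
\frac{\beta}{e^Z(1+\tau+\beta)^2-1}\le\frac{2\eta\beta}{(1+\tau+\beta)^2}
\le2\eta\Bigl(\frac1{1+\tau}-\frac1{1+\tau+\beta}\Bigr).
\]
Over a streak, this sums to at most $2\eta$. Since $z_i\le1+\tau_i$ throughout a streak and $Z\ge2$, clipping has no effect until the age exceeds $1$. Each chore that arrives while the age is at most $1$ has $\beta\le\lambda c_i(e^2-1)\le7\lambda c_i$. So a streak in which clipping has an effect has total relative cost at least $1/(7\lambda)$. There are at most $7\lambda Y$ such streaks, and clipping adds at most $14\eta\lambda Y$ in all.

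The final potential is positive, so
\[
\frac{\lambda X}{1+1/s}\le\frac12+\frac{\delta\lambda Y}{1-1/s}+14\eta\lambda Y .
\]
Hence $X\le3s+(\kappa\delta+21\eta)Y\le3s+(\kappa^2/g+1/n)Y$. Multiply by $p_i$, sum over the epochs, and apply \eqref{eq:units}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Choose $s$ with $\kappa^2+24/s\le1+\epsilon$. Assign heavy chores as in Lemma~\ref{lem:heavy}. When a light chore arrives, let $h$ be the least nonnegative multiple of $s^2$ such that no agent has had more than $\tow_h(n)$ epochs, including the current one. Process the chore with parameter $h$, starting a fresh run whenever $h$ changes.

An agent has at most $\min\{m,k,\lceil\log_2D\rceil+1\}$ epochs. This is at most $\tow_H(n)$, because $\lceil\log_2x\rceil+1\le x$ for positive integers $x$. So $h\le H+s^2$ throughout, and there are at most $H/s^2+2$ runs. Let $R=R_n(\kappa(H+s^2+3))$. The runs process disjoint sets of chores, so Lemmas~\ref{lem:heavy} and~\ref{lem:light} with \eqref{eq:mms} bound the ratio by
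\[
\kappa^2R+1+12s(H/s^2+2)+2064s\ \le\ \kappa^2R+12H/s+2089s .
\]
If $H\le n$, then $H\le2R$, so this is at most $(1+\epsilon)R+2089s$. If $H>n$, then $R=n$, and every assignment is $R$-\MMS. The theorem follows with $C=\max\{n_0(s),\,2089s,\,\kappa(s^2+3)\}$.
\end{proof}

\section{Upper Bound of $O(1)$ for Randomized Algorithms}

Randomization does not help against an adaptive adversary~\cite{nt}. Suppose instead that the adversary is \emph{oblivious}, meaning that the instance is fixed before the algorithm makes its random choices. For goods, no positive fraction of \MMS\ can be guaranteed with high probability even then~\cite{ctw}. For chores, uniformly random assignment has ratio $\Theta(\log n/\log\log n)$ by the usual balls-and-bins estimates. Lemma~\ref{lem:heavy} removes the dependence on $n$.

\begin{theorem}
There are an absolute constant $C$ and a randomized online algorithm whose assignment on every fixed instance is $C$-\MMS\ with probability at least $1-4n^{1-\log_2n}$. Moreover, the least $\alpha\ge1$ for which the assignment is $\alpha$-\MMS\ has expectation $O(1)$.
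\end{theorem}

\begin{proof}
Use the definitions of Section~\ref{sec:upper} with $s=2$. We may assume that $n\ge n_0(2)$ and that all costs are positive. Assign heavy chores as in Lemma~\ref{lem:heavy}. Give each light chore, independently, to a uniformly random agent among those with $c_i\le\eta$. There are more than $n/2$ such agents, and this set depends only on the instance.

The cost $X_i$ that $a_i$ pays for light chores is therefore a sum of independent variables. By \eqref{eq:units}, each lies in $[0,2\eta\,\MMS_i]$. Also $\mathbb E[X_i]\le2V_i(M)/n\le2\,\MMS_i$, so $\operatorname{Var}(X_i)\le4\eta\,\MMS_i^2$. Chebyshev's inequality gives $\Pr[X_i>3\,\MMS_i]\le4\eta$.

By a union bound, the assignment is $(2064s+3)$-\MMS\ except with probability at most $4n\eta\le4n^{1-\log_2n}$. It is always $n$-\MMS, so the exceptional event adds at most $4n^2\eta\le4$ to the expectation.
\end{proof}

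\end{document}
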